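# Quantum Key Recycling can share key at the one-way QKD rate without changing its long key

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a Quantum Key Recycling (QKR) protocol in which Alice sends only BB84 qubits and Bob returns a short feedback. After a successful round the long pre-shared key is reused unchanged, and the message stays secret even if every key leaks later. The key sharing rate tends to 1, compared with $(1-2h(Q))/(1-h(Q))$ for Lu et al.'s protocol at error rate $Q$. The rate per qubit is $1-2h(Q)$. The best earlier protocol with both properties reaches $(1-2h(Q))^2/(1-h(Q))$, and Leermakers and Škorić asked whether such a loss is unavoidable. If the error rate exceeds its prediction $Q_p$, we lose $h(Q)-h(Q_p)$ key bits per qubit instead of the whole pad, which is optimal in a class containing the earlier protocols. A six-state version attains the full one-way key capacity. All security proofs cover general attacks.

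## 1 Introduction

### 1.1 Background

In Quantum Key Distribution (QKD), Alice and Bob turn noisy measurement results into a secret key by public discussion. At quantum bit error rate (QBER) $Q$, BB84 [1] yields $1-2h(Q)$ secret bits per sifted qubit [2], where $h$ is the binary entropy. Local randomization raises the tolerable QBER from 11% to 12.4% [3]. Combined with block codes, it gives 12.9% for BB84 [4] and 14.59% for the six-state protocol [5, 6].

QKR [7] replaces this discussion by a pre-shared key. Alice puts her message into the qubits, and the key is recycled if Bob sees little disturbance. Fehr and Salvail proved a qubit protocol secure for almost noiseless channels [8]. Leermakers and Škorić reached the rate $1-2h(Q)$ on noisy channels [9], and later did so with no classical message from Alice [10]. That protocol recomputes its long key in every round.

Lu et al. [11] let the amount of recycled key depend on the observed QBER, with an analysis for collective attacks. In [12] they introduced the key sharing rate and found that their protocol beats BB84 in this measure when the QBER is fixed and below 0.11. Their protocol consumes a constant fraction of its pad in every round on a noisy channel. It loses the whole pad when the QBER is above the prediction.

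A stronger form of key reuse is Gottesman's unclonability [13]: once Bob has accepted, the message remains secret even if all keys become public. QKD followed by a one-time pad does not have this property, and neither does the protocol of [10]. Leermakers and Škorić [14] combined unclonability with key recycling, using one quantum transmission and one feedback bit. Their basic scheme has rate $1-3h(Q)$. The rate of their best scheme works out to $(1-2h(Q))^2/(1-h(Q))$. The loss comes from replacing, in every round, the key that masks the syndrome. They left open whether a loss relative to QKD is unavoidable.

### 1.2 Conclusion

We show that the loss can be avoided. We make the syndrome part of the *output* of privacy amplification. Its key then stays secret and need not be replaced. This gives three results.

1. A four-state protocol reuses its long key unchanged, is unclonable, and sends $1-2h(Q)$ bits per qubit. Its key sharing rate tends to 1 (Theorem 1).
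2. After a failed round, the same protocol recycles key by truncation. Its gain or loss of key is optimal at every real QBER, among protocols that mask and decode the whole payload (Theorem 2).
3. The construction extends to block codes (Theorem 3). With four states it exceeds $1-2h(Q)$ and tolerates 12.4%. With six states it attains the one-way capacity, which is optimal, and tolerates at least 14.59% (Corollary 1).

These results have two limits.

- They do not beat the best QKD per transmitted qubit. Two-way public discussion gives higher rates [15], and its thresholds are exactly 20% for BB84 and 27.6% for the six-state protocol [16–18]. Our improvements are for protocols without such discussion.
- The key sharing rate depends on what is counted as raw key, and [10] also draws no outside key after a successful round. The advance over [10] is the unchanged key, the unclonability, the smaller loss on failure, and the six-state capacity.

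Several ingredients are borrowed. The invertible hash is the one used in [14], and recycling according to the QBER is due to [11]. Trading a public message for shared randomness is a standard method [19, 20]. Our sampling argument follows Bouman and Fehr [21]. Partial recycling after an attack also appears in quantum authentication [22], and key extraction from padded codewords appears in direct communication [23].

## 2 Preliminaries

Logarithms are binary, and we set $h(x)=1$ for $x\ge 1/2$. We write $y_{[j]}$ for the first $j$ bits of $y$, and $\tau$ for a uniform classical state. The distance between two states is half the trace norm of their difference. The signals are single qubits and the devices are ideal.

### 2.1 Error Correction Code

Identify $\{0,1\}^n$ with $GF(2^n)$. For a uniformly random $u\ne0$, let $F_u(x)=u\cdot x$. This map is linear and invertible. For every $x\neq0$,

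$$\Pr_u\big[F_u(x)_{[j]}=0\big]=\frac{2^{n-j}-1}{2^n-1}\le 2^{-j}. \tag{1}$$

So every prefix of $F_u$ is a two-universal hash function. We use the first $s$ bits as a syndrome. At most $2^{nh(\alpha)}$ strings have weight at most $\alpha n$, so a syndrome slightly longer than $nh(\alpha)$ identifies an error of that weight. As in [12], we do not count the cost of decoding.

### 2.2 Key rate

Privacy amplification rests on the leftover hash lemma [24], which we use in the following form.

**Lemma 1.** *Let $\rho_{XE}$ be a classical-quantum state, not necessarily normalized. Suppose that $\rho_{XE}\le 2^{-k}\,\mathbb 1_X\otimes\sigma_E$ with $\operatorname{tr}\sigma=\operatorname{tr}\rho$. Let $Z=F_u(X)_{[L]}$, with $u$ independent of $XE$. Then*

$$\mathbb E_u\,\big\|\rho_{ZE}-\tau_Z\otimes\rho_E\big\|_1\le 2^{(L-k)/2}\operatorname{tr}\rho .$$

### 2.3 Key Sharing Rate

Suppose that a round delivers a secret message of $m$ bits and consumes $k$ bits of pre-shared key. Its key sharing rate [12] is $(m-k)/m$. We also use the *net rate*, which is the increase of the shared secret key divided by the number of transmitted qubits.

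With predicted QBER $Q_p$, Lu et al.'s protocol sends $1-h(Q_p)$ message bits per qubit. At real QBER $Q\le Q_p$, it consumes $h(Q)$ key bits per qubit. Hence

$$\text{key sharing rate}=1-\frac{h(Q)}{1-h(Q_p)},\qquad \text{net rate}=1-h(Q_p)-h(Q). \tag{2}$$

At $Q=Q_p$ the net rate equals that of BB84, as is also observed in [11]. For $Q>Q_p$ it is $-1$.

## 3 Compare our QKR protocol with Lu et al.'s protocol and BB84

The pre-shared key has two parts. The *long key* consists of the hash key $u$ and a pad $K$. The *short key* $S$ has sublinear length and is replaced in every round. Bob's feedback $W$ is authenticated, and Eve can read it. After the round, Alice keeps $u$ and a string $K'$, whose length $L(W)$ is fixed by the feedback.

**Definition 1.** *A round is $\varepsilon$-secure if, for every attack, the following two conditions hold for every message $M$.*

*(a) The probability that Bob accepts with a message or a key different from Alice's is at most $\varepsilon$.*

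*(b) The joint state of $u,K',W,S$ and Eve's system $E$ is within distance $\varepsilon$ of*

$$\tau_u\otimes\sum_W \tau_{L(W)}\otimes|W\rangle\langle W|\otimes\sigma^W_{SE}, \tag{3}$$

*where the subnormalized states $\sigma^W_{SE}$ depend on the attack but not on $M$.*

The state (3) does not depend on $M$, so the message is hidden whether Bob accepts or not. The recycled keys are uniform even for an Eve who knows $M$. If $K'$ contains $K$ after an acceptance, then (3) includes every key, so the message stays hidden when all keys leak. These are the encryption, recycling and unclonability properties of [14]. The errors of successive rounds add by the triangle inequality.

**The protocol.** Fix a number $n$ of data qubits, a number $t\le n$ of test qubits, a security parameter $\lambda$, and a prediction $Q_p$. Define

$$\mu=2\sqrt{\lambda/t},\qquad s=\lceil nh(Q_p)\rceil+\lambda,\qquad m=\big\lfloor n(1-h(Q_p+\mu))\big\rfloor-2\lambda-s,$$

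$$\ell(w)=\max\Big\{0,\ \big\lfloor n\big(1-h(w/t+\mu)\big)\big\rfloor-2\lambda\Big\}.$$

We assume that $m>0$. The pad is $K=K_s\|K_m$, where the parts have $s$ and $m$ bits. The short key $S=(T,V)$ consists of a uniformly random set $T$ of $t$ positions out of $n+t$, and $t$ uniformly random bits $V$.

1. Alice draws a random string $r$ of $n-s-m$ bits and computes
$$x=F_u^{-1}\big(K_s\,\|\,(K_m\oplus M)\,\|\,r\big).$$
2. She sends $V$ in the X basis on the positions in $T$. She sends $x$ in the Z basis on the other positions.
3. Bob measures in the same bases. He counts $w$ errors on $T$ and obtains a string $x'$ on the other positions.
4. Bob looks for strings $e'$ with $|e'|\le nQ_p$ and $F_u(x'\oplus e')_{[s]}=K_s$. He accepts if there is exactly one such string and $w\le tQ_p$. He then reads $M$ and $r$ from $F_u(x'\oplus e')$.
5. Bob sends $w$ and his decision. Both parties keep $u$ and the first $L$ bits of $K\|r$. Here $L=\ell(w)$ after an acceptance, and $L=\min\{\ell(w),s+m\}$ after a rejection. They erase the rest, together with $x$ and $x'$.

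An acceptance implies $\ell(w)\ge s+m$. So the whole pad survives, and any further bits of $K'$ are a bonus key.[^1]

**Theorem 1.** *The protocol is $2^{2-\lambda}$-secure against general attacks. If the channel flips each sent bit independently with probability $Q<Q_p$, Bob rejects with probability at most $2e^{-2t(Q_p-Q)^2}+2^{-\lambda}$.*

*Proof.* Fix the message $M$ and an attack.

*Step 1: an entanglement-based picture.* The string $K_s\|(K_m\oplus M)\|r$ is uniform and independent of $u$. Therefore $x$ is uniform and independent of $(u,T,V)$.

We may thus let Alice send halves of $n+t$ EPR pairs. She later measures her halves in the X basis on $T$, which defines $V$, and in the Z basis elsewhere, which defines $x$. The strings $K$ and $r$ are read from $F_u(x)$ and $M$. In particular, $K'$ is $F_u(x)_{[L]}$ shifted by a string that depends only on $M$ and $L$.

After the attack, the three parties hold a pure state $|\psi\rangle_{ABE}$ that does not depend on $u$, $T$ or $M$.

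*Step 2: the feedback does not reveal $u$.* Let $e=x\oplus x'$, which is independent of $u$. Call the round *bad* if some $e'\ne e$ with $|e'|\le nQ_p$ satisfies $F_u(e\oplus e')_{[s]}=0$. By (1) and the union bound, the round is bad with probability at most $2^{nh(Q_p)-s}\le2^{-\lambda}$.

In a round that is not bad, Bob accepts exactly when

$$|e|\le nQ_p\quad\text{and}\quad w\le tQ_p, \tag{4}$$

and he then recovers $x$. This proves condition (a). Together with Hoeffding's inequality, it also proves the bound on the rejection probability.

From now on we replace Bob's decision by the rule (4). This moves the final state by at most $2^{-\lambda}$. Under this rule, the state of $(W,S,E)$ is independent of $u$ and does not depend on $M$. It remains to show that $K'$ is nearly uniform given $(u,W,S,E)$.

*Step 3: the phase errors.* Write the Bell states as

$$|\Phi_{e,z}\rangle\propto\sum_x(-1)^{x\cdot z}|x,x\oplus e\rangle .$$

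The phase pattern $z$ is the pattern of disagreements in the X basis, so the test measures $w=|z_T|$. For a fixed $z\in\{0,1\}^{n+t}$,

$$\frac{|z_{T^c}|}{n}-\frac{|z_T|}{t}=\frac{n+t}{n}\Big(\frac{|z|}{n+t}-\frac{|z_T|}{t}\Big).$$

We have $(n+t)/n\le2$. Hoeffding's inequality for sampling without replacement [25] therefore shows that the left side exceeds $\mu$ with probability at most $e^{-t\mu^2/2}=e^{-2\lambda}$ over $T$.

Let $\Pi_T$ project onto the phase patterns for which the left side is at most $\mu$. By Jensen's inequality,

$$\mathbb E_T\big\|(1-\Pi_T)|\psi\rangle\big\|\le e^{-\lambda}.$$

Replacing $|\psi\rangle$ by the unnormalized vector $\Pi_T|\psi\rangle$ thus moves the final state by at most $2^{-\lambda}$. The same holds for the state in which $K'$ is replaced by a uniform string of the same length.

*Step 4: privacy amplification.* Start from $\Pi_T|\psi\rangle$, and fix $T$ and both parties' test results. This fixes $w$. The vector that remains has the form

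$$\sum_e\sum_{z\in B}|\Phi_{e,z}\rangle|f_{e,z}\rangle_E ,\qquad B=\{z\in\{0,1\}^n:\ |z|\le n(w/t+\mu)\}.$$

We give Eve the test results and $e$, which fixes $W$ and $L$. When Alice obtains $x$, Eve holds the vector $2^{-n/2}\sum_{z\in B}(-1)^{x\cdot z}|f_{e,z}\rangle$. By the Cauchy–Schwarz inequality, its outer product is at most

$$2^{-n}|B|\,\sigma,\qquad \sigma=\sum_{z\in B}|f_{e,z}\rangle\langle f_{e,z}| .$$

The trace of $\sigma$ equals the weight of this branch. So Lemma 1 applies with

$$k=n-\log|B|\ge n\big(1-h(w/t+\mu)\big).$$

Either $L=0$ or $L\le k-2\lambda$. The branch therefore contributes at most $2^{-\lambda}/2$ times its weight to the distance. The weights of all branches sum to at most 1.

Steps 2, 3 and 4 give a total distance of at most $(1+2+\tfrac12)2^{-\lambda}<2^{2-\lambda}$. ∎

**The rates.** Take $t=\lceil n^{2/3}\rceil$ and $\lambda=\lceil n^{1/3}\rceil$, so that $\mu\to0$. Sampling a new short key and authenticating the feedback, each with error $2^{-\lambda}$, costs $O(n^{2/3}\log n)$ bits.

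This is the only key that an accepted round consumes, so the key sharing rate tends to 1. As in [14], these bits can be sent as part of $M$, and then an accepted round needs no outside key.

For $h(Q_p)<1/2$, the message rate tends to $1-2h(Q_p)$. On a channel with independent errors at real QBER $Q$, we have $\ell(w)/n\to1-h(Q)$. The net rate therefore tends to

$$\begin{cases}1-h(Q_p)-h(Q), & Q<Q_p,\\[2pt] -\big(h(Q)-h(Q_p)\big), & Q_p<Q\le 1/2.\end{cases} \tag{5}$$

Table 1 compares the protocols when $Q_p$ approaches $Q$ from above.

| QBER | Key sharing rate, [12] | Key sharing rate, ours | Unclonable bits per qubit, [14] | Unclonable bits per qubit, ours |
|---|---|---|---|---|
| 0.03 | 0.759 | 1 | 0.464 | 0.611 |
| 0.05 | 0.599 | 1 | 0.256 | 0.427 |
| 0.07 | 0.423 | 1 | 0.113 | 0.268 |
| 0.10 | 0.117 | 1 | 0.007 | 0.062 |

**Table 1.** Asymptotic rates of the four-state protocols. The last column is also the BB84 key rate.

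A wrong prediction is now much cheaper. With $Q_p=0.07$ and $Q=0.08$, we lose about 0.036 key bits per qubit. The protocols of [10, 11] lose one bit per qubit.

We next show that both branches of (5) are optimal in a natural class. Let $\mathcal K$ denote the entire pre-shared key. Call a protocol on $N$ qubits *fully decoded at $Q_p$* if it has the following properties.

- Alice sends a product of BB84 states determined by $\mathcal K$, a uniform message $M$ and her randomness $r$. These three are independent and have length $O(N)$.
- The bases depend only on $\mathcal K$, and Bob measures in them.
- The transmitted state is maximally mixed on average.
- At every QBER below $Q_p$, Bob recovers $M$ and $r$ with vanishing error.

Our protocol is of this kind, and so are the four-state protocols of [10, 11] and the basic scheme of [14].

**Theorem 2.** *Consider a protocol that is fully decoded at $Q_p$, has message rate $R$, and has vanishing security error. For every $Q\le1/2$, there is an attack with QBER $Q$ under which:*

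*(a) the net rate is at most $1-h(Q_p)-h(Q)$;*

*(b) if the recycled key is computed from $\mathcal K$ and the feedback alone, at least $R-1+h(Q_p)+h(Q)$ key bits per qubit are lost.*

For $R=1-2h(Q_p)$, these bounds are the two branches of (5).

*Proof.* Given $\mathcal K$, Bob sees a binary symmetric channel. Fano's inequality gives

$$H(M)+H(r)\le N(1-h(Q_p))+o(N). \tag{6}$$

Let Eve apply independent bit and phase flips, each with probability $Q$, and keep the environment $E$. The average input is maximally mixed, so $H(E)=2Nh(Q)$. For a fixed product of BB84 states, the output has entropy $Nh(Q)$, and so does the environment. Hence

$$I(\mathcal KMr;E)=Nh(Q). \tag{7}$$

(a) Every secret output is a function of $(\mathcal K,M,r,W)$ and is nearly uniform given $(E,W)$. By the continuity of conditional entropy, the total length of the secret outputs is at most

$$H(\mathcal KMr|E)+o(N)=H(\mathcal K)+H(M)+H(r)-Nh(Q)+o(N).$$

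Subtract $H(\mathcal K)$ and apply (6).

(b) The recycled key must be nearly uniform given $(M,E,W)$. Its length is therefore at most $H(\mathcal K)-I(\mathcal K;E|M)+o(N)$. Secrecy of the message gives $I(M;E)=o(N)$. By the chain rule and (7),

$$I(\mathcal K;E|M)=Nh(Q)-I(M;E)-I(r;E|\mathcal KM)\ge Nh(Q)-H(r)-o(N).$$

Now apply (6) with $H(M)=NR$. ∎

[^1]: In the model of [14], everything stored while waiting for the feedback may leak. In that model Alice erases $r$ and $x$ immediately and gives up the bonus. Theorem 1 still applies, with $L=s+m$ after an acceptance.

## 4 Variance

To get past Theorem 2, Alice must add randomness that Bob does not decode. We now allow this, together with block codes and a third basis.

A block code carries public structure, which Eve could use to tell data from tests. We prevent this by giving the test blocks the same average state as the data blocks.

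A *block scheme* on $b$ qubits consists of the following.

- A uniform symbol $U\in\{0,1\}^a$, and a public random map from $U$ to products of signal states. The average state $\bar\rho$ has full rank.
- A fixed string of bases, in which Bob measures a data block and obtains $Y$.
- A test ensemble of products of signal states whose average is also $\bar\rho$. Bob measures a test block in uniformly random bases.

Let Alice hold the system $A$ of $|\varphi\rangle=(\mathbb 1\otimes\sqrt{\bar\rho})\sum_i|i\rangle|i\rangle$. Any ensemble $\{p_j,\psi_j\}$ with average $\bar\rho$ is prepared by the measurement

$$\big\{(\bar\rho^{-1/2}p_j\psi_j\bar\rho^{-1/2})^{\mathsf T}\big\}_j \tag{8}$$

on $A$. So data blocks and test blocks are two different measurements on the same state.

Let $\Gamma$ be the set of states on $AB$ that reproduce the test statistics of the honest channel. Define

$$H_E=\min_{\sigma\in\Gamma}H(U|E)_\sigma,$$

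where $E$ purifies $\sigma$. Let $H_B=H(U|Y)$ on the honest channel.

**Theorem 3.** *For every block scheme, every message rate below $(H_E-H_B)/b$ is achieved by a QKR protocol with the following properties. Alice sends only qubits, and Bob returns one bit. On the honest channel, Bob accepts with probability tending to 1. The long key is unchanged after an acceptance, and the key sharing rate tends to 1. The security error against general attacks tends to 0.*

*Proof.* Fix $\delta>0$. Use $n$ data blocks and $t=\lceil n^{2/3}\rceil$ test blocks. The short key selects the test positions, the test states and Bob's test bases. The hash key is a pair $(u,\pi)$, where $u\in GF(2^{an})\setminus\{0\}$ and $\pi$ is a uniformly random permutation of the data blocks. Put

$$s=\lceil n(H_B+2\delta)\rceil,\qquad s+m=\lfloor n(H_E-4\delta)\rfloor .$$

Alice chooses $U^n$ by solving

$$F_u(\pi(U^n))=K_s\|(K_m\oplus M)\|r,$$

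and she prepares each data block from its symbol. Bob forms the list

$$\mathcal L(Y^n)=\{v^n:\ P(v^n|Y^n)\ge2^{-n(H_B+\delta)}\},$$

where $P$ is the honest distribution. He accepts if his test frequencies are within $\nu$ of the honest ones and exactly one member of the list has syndrome $K_s$. After a rejection the pad is replaced.

By compactness and continuity, we can choose $\nu>0$ so that $H(U|E)\ge H_E-\delta$ for every state whose test statistics are within $2\nu$ of the honest ones.

The string $U^n$ is uniform and independent of $(u,\pi)$. By (8), Step 1 of Theorem 1 applies, with copies of $|\varphi\rangle$ in place of EPR pairs.

The list has at most $2^{n(H_B+\delta)}$ members. So, as in Step 2, except with probability $2^{-\delta n}$, Bob accepts exactly when the test passes and $U^n\in\mathcal L(Y^n)$, and he then decodes correctly. On the honest channel this event has probability tending to 1. We use it as the decision rule. It does not involve $(u,\pi)$, so the hash key is independent of $(W,S,E)$.

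It remains to show that the first $s+m$ hash bits are secret after an acceptance. Consider first a collective attack $\sigma^{\otimes(n+t)}$. Below, $c>0$ denotes constants that do not depend on $n$ or $\sigma$.

- If the test statistics of $\sigma$ are not within $2\nu$ of the honest ones, the test passes with probability $O(e^{-ct})$.
- Otherwise, the asymptotic equipartition property [24, 26] shows that the smooth min-entropy of $U^n$ given Eve's systems is at least $n(H_E-2\delta)$, with smoothing parameter $2^{-cn}$. The test blocks are independent of the data blocks. Revealing the decision costs at most one bit [26]. The leftover hash lemma therefore makes any prefix of at most $n(H_E-3\delta)$ bits secret, with error $O(2^{-cn})$.

We pass to general attacks by the postselection theorem [27, 28]. It applies to permutation-invariant protocols on $N$ systems of dimension $D$ whose secrecy against collective attacks follows from such a min-entropy bound. The key must be shortened by $2(D^2-1)\log(N+1)+O(\log(1/\varepsilon))$ bits, and a collective error $\varepsilon$ becomes $(N+1)^{D^2-1}\,O(\sqrt\varepsilon)$.

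Here $N=n+t$ and $D=4^b$, and we may take $\varepsilon=O(e^{-ct})$. A permutation of the input blocks only relabels the test data and $\pi$, so the theorem applies. For large $n$ the shortening is less than $\delta n$, and the error tends to 0.

The message rate tends to $(H_E-H_B-6\delta)/b$, and $\delta$ is arbitrary. ∎

**Four states.** Take $b=1$. Alice flips $U$ with probability $q$ and sends the result in the Z basis. The test states are the four BB84 states, chosen uniformly. The minimum $H_E$ for these statistics is computed in [3], and Theorem 3 gives the rate

$$1-h\big(q(1-Q)+Q(1-q)\big)-h(Q)+h\Big(\tfrac12-\tfrac12\sqrt{1-16q(1-q)Q(1-Q)}\Big). \tag{9}$$

As $q\to0$, the last term grows like $q\log(1/q)$, while the second term changes by $O(q)$. So for every $0<Q\le0.11$, a suitable $q$ makes (9) strictly larger than $1-2h(Q)$. The optimized rate is positive up to 12.4% [3].

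**Six states.** Let the honest channel be depolarizing with QBER $Q$, and let $E$ be its environment. Define

$$C(Q)=\sup\ \frac1b\big[I(U;Y)-I(U;E)\big]. \tag{10}$$

The supremum runs over all block lengths $b$, all random maps from a finite variable $U$ to products of the six states, and all strings of bases for Bob.

Every six-state QKD protocol with post-processing from Alice to Bob has rate at most $C(Q)$. Indeed, its rate is bounded by an expression $[I(U;Y|V)-I(U;E|V)]/b$, where $V$ is the public information [29], and we may fix the best value of $V$.

**Corollary 1.** *Every rate below $C(Q)$ is achieved by a six-state QKR protocol with all the properties in Theorem 3. Conversely, consider any protocol that sends products of the six states, measures each qubit in a basis chosen in advance, and has one feedback bit and no other communication. If its key and message have length linear in the number of qubits, its net rate is at most $C(Q)$, even without unclonability.*

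*Proof.* Take an ensemble in (10). Replace $U$ by a uniform string that generates it, approximating its probabilities by dyadic numbers. With a small probability $\eta$, let Alice send a uniformly random product of the six states instead. By continuity, these changes alter (10) by an arbitrarily small amount, and $\bar\rho$ now has full rank.

Use this same ensemble for the tests. It contains every product of the six states, so Alice's measurement (8) is informationally complete. Bob's test measurement is informationally complete too. Thus $\Gamma$ contains only the honest state, and

$$H_E-H_B=I(U;Y)-I(U;E).$$

Theorem 3 gives the first claim.

For the converse, let Eve apply the depolarizing channel to all $N$ qubits. Let $Z$ be the secret string that Alice outputs on acceptance, consisting of the message and the new key. Bob accepts with probability tending to 1. Correctness and secrecy then give

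$$\begin{aligned}\operatorname{length}(Z)&\le I(Z;Y\mathcal K)-I(Z;E)+o(N)\\&=I(Z;Y|\mathcal K)-I(Z;E|\mathcal K)+I(Z;\mathcal K|E)+o(N).\end{aligned}$$

For each value of $\mathcal K$, and of any private randomness in Bob's choice of bases, the variable $Z$ defines an ensemble allowed in (10). So the first two terms together are at most $NC(Q)$. The third term is at most $H(\mathcal K)$. Subtracting the initial key gives the claim. ∎

Kern and Renes [6] found one-way six-state post-processing with positive rate up to 14.59%. Corollary 1 transfers this threshold to QKR, with key sharing rate tending to 1 and with unclonability. The six-state protocol of [12] stops at 12.6%. Any later improvement of one-way six-state QKD transfers in the same way.

## 5 Conclusion and open questions

We have built QKR protocols that keep their long key unchanged and remain secure if that key leaks later. Their key sharing rate tends to 1. They reach the BB84 rate with four states, exceed it with local randomization, and reach the one-way capacity with six states. Unclonability and key recycling therefore cost nothing in asymptotic rate, which answers the question of [14]. The four-state protocol also replaces the total loss of the pad after a wrong prediction by a loss that is optimal among fully decoded protocols.

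Two questions remain open. The first is whether four-state QKR can match the block-coded BB84 threshold of 12.9% [4] without a classical message from Alice. The proof of Corollary 1 does not carry over, because tests in two bases do not determine Eve's action on a block. The second is whether the random syndrome can be replaced by an efficiently decodable one while its key stays reusable.
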